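\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{A short proof of the asymptotics of the Bolthausen-Sznitman
allele frequency spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\convprob}{\stackrel{p}{\rightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider $n$ individuals whose genealogy is the
Bolthausen-Sznitman coalescent, with mutations at rate $\rho$ in the
infinitely many alleles model. Basdevant and Goldschmidt showed, by
means of a fluid limit, that about $\rho n/\log n$ alleles are carried
by one individual and that, for $k \geq 2$, about
$\rho n/(k(k-1)\log^2 n)$ are carried by exactly $k$. We give a short,
self-contained proof, which consists of counting the blocks of size
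$k$ once when they are created and once when they are destroyed. It
uses only the jump rates and an elementary second moment identity, and
it also yields convergence in $L^1$, with a rate.
\end{abstract}

\section{Introduction}

\subsection{Block counts in exchangeable partitions}

A random partition of $\N$ is \emph{exchangeable} if its law is
invariant under finite permutations. Among the basic statistics of its
restriction to $[n]=\{1,\ldots,n\}$ are the number $N(n)$ of blocks and
the number $N_k(n)$ of blocks of size $k$. Kingman's paintbox
representation~\cite{Kingman} identifies these with occupancy counts
in an urn scheme with random frequencies. When $N(n)$ grows like a
regularly varying function of index in $(0,1)$, Tauberian theorems
give the growth of every $N_k(n)$; see Gnedin, Hansen and
Pitman~\cite{GHP} and Schweinsberg~\cite{Schweinsberg}. The partition
studied here has index $1$, where those theorems do not apply.

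\subsection{Coalescents and allelic partitions}

Let $\Lambda$ be a finite measure on $[0,1]$. The $\Lambda$-coalescent
of Pitman~\cite{Pitman} and Sagitov~\cite{Sagitov} is the Markov chain
on partitions of $[n]$, started from singletons, in which each set of
$j \geq 2$ out of $b$ current blocks merges at rate
\[
\lambda_{b,j} = \int_0^1 x^{j-2}(1-x)^{b-j}\,\Lambda(dx).
\]
It describes the genealogical tree of a sample. Mutations fall at rate
$\rho>0$ on each lineage, including the one above the root. Two
individuals carry the same allele if the first mutation met on going
back in time is the same for both. This relation defines the
\emph{allelic partition}, whose block counts
$(N_1(n),N_2(n),\ldots)$ form the \emph{allele frequency spectrum}.

For $\Lambda=\delta_0$, the law of the spectrum is given by the
sampling formula of Ewens~\cite{Ewens}. Berestycki, Berestycki and
Schweinsberg~\cite{BBS} found its asymptotics for the
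Beta$(2-\alpha,\alpha)$ coalescents with $1<\alpha<2$, and Berestycki,
Berestycki and Limic~\cite{BBL} proved almost sure versions for a wider
class. Limic~\cite{Limic} used martingales to study the total $N(n)$
for coalescents which come down from infinity. Her Remark~8 indicates
how that argument for $N(n)$ should extend to the coalescent considered
next.

\subsection{The Bolthausen-Sznitman case}

From now on $\Lambda$ is Lebesgue measure, so that
$\lambda_{b,j}=(j-2)!\,(b-j)!/(b-1)!$. This is the coalescent of
Bolthausen and Sznitman~\cite{BS}. Our aim is a simple proof of the
following theorem.

\begin{thm} \label{thm:main}
As $n \to \infty$,
\[
\frac{\log n}{n} N_1(n) \convprob \rho
\qquad \text{and, for $k \geq 2$,} \qquad
\frac{(\log n)^2}{n} N_k(n) \convprob \frac{\rho}{k(k-1)}.
\]
Moreover, in each case the $L^1$ distance to the limit is
$O((\log n)^{-1/2})$.
\end{thm}

The convergence in probability is the main theorem of Basdevant and
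Goldschmidt~\cite{BG}; the $L^1$ bound is a by-product of our argument.
They show that the rescaled numbers of unmutated blocks of each size
follow a system of differential equations on compact time intervals.
They then use a random time-change to control the rest of the
evolution.

There are parallel results for the branch lengths of the tree, which
govern the \emph{site} frequency spectrum. The total, external and
internal lengths were treated in \cite{DIMR}, \cite{DM} and
\cite{KPS} respectively. Diehl and Kersting~\cite{DK} obtained the
analogue of Theorem~\ref{thm:main} for sites, with convergence in
$L^1$, from laws of large numbers for decreasing Markov chains.
Kersting, Siri-J\'egousse and Wences~\cite{KSW} obtained it in $L^2$
from exact moment formulae, derived using random recursive trees.

Our proof uses none of these results, and it never determines how many
blocks are present at any given time. The idea is as follows. Until
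very few blocks remain, every block disappears at a rate close to
$\log n$ and mutates at rate $\rho$. Hence a fraction about
$\rho/\log n$ of all the blocks of size $k$ ever created end in the
allelic partition. It remains to count the blocks created. There are
$n$ singletons, whose lifetimes add up to about $n/\log n$, and each
unit of this total lifetime produces about $1/(k(k-1))$ blocks of size
$k$. Section~\ref{sec:balance} makes these statements precise and
Section~\ref{sec:proofs} proves them.

\section{Balance relations} \label{sec:balance}

Like \cite{BG}, we describe the allelic partition by the coalescent
with freeze of Dong, Gnedin and Pitman~\cite{DGP}, in which individuals
are set aside as soon as they meet a mutation. Initially there are $n$
\emph{active} singletons. When $b$ blocks are active, each set of
$j\geq 2$ of them merges at rate $\lambda_{b,j}$, and each of them
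\emph{freezes} at rate $\rho$. Frozen blocks take no further part. Once
no active block remains, the frozen ones form the allelic partition.

Say that an active block \emph{dies} when it freezes or takes part in
a merger, and that the union formed in a merger is \emph{born} at that
moment. The $n$ singletons are born at time $0$. In any state, let $B$
be the number of active blocks, $X_k$ the number of active blocks of
size $k$, and $Y=B-X_1$ the number of active non-singletons. Every jump
decreases $B$, so there are at most $n$ jumps. Put
\[
\ell=\log n, \qquad m=\frac{n}{\ell^3}, \qquad
\tau=\inf\{t \geq 0: B(t) \leq m\}.
\]
For a function $g$ of the state, let $I(g)=\int_0^\tau g(t)\,dt$ be its
integral along the path. The two quantities which we compare are
\[
L_k=I(X_k) \qquad \text{and} \qquad
C_k=\#\{\text{blocks of size $k$ born in $[0,\tau]$}\}.
\]
Note that $C_1=n$. Finally, set $s_1=n/\ell$ and $s_k=n/\ell^2$ for
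$k \geq 2$, and write $\|Z\|=\E|Z|$. Throughout, $k$ is fixed, $n$ is
large, and implied constants depend only on $k$ and $\rho$.

We need some upper bounds first.

\begin{prop} \label{prop:bounds}
We have $\E I(Y)=O(n/\ell^2)$ and, for $k \geq 1$,
\[
\E L_k=O(s_k), \qquad \E I(X_k^2)=O(\ell s_k^2).
\]
\end{prop}

They control the errors in the following relations, which count
freezes, deaths and births respectively.

\begin{prop} \label{prop:balance}
For $k \geq 1$,
\begin{align}
\|N_k(n)-\rho L_k\| &= O(s_k/\ell), \label{eqn:freeze} \\
\|C_k-\ell L_k\| &= O(\sqrt{\ell}\,s_k), \label{eqn:death} \\
\intertext{and, for $k \geq 2$,}
\Bigl\|C_k-\frac{L_1}{k(k-1)}\Bigr\| &= O(s_k). \label{eqn:birth}
\end{align}
\end{prop}

Let us deduce Theorem~\ref{thm:main}. Since $C_1=n$, relation
(\ref{eqn:death}) gives
\[
\|L_1-s_1\|=O(s_1/\sqrt{\ell}).
\]
For $k \geq 2$ we have $s_1=\ell s_k$, and so this estimate,
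(\ref{eqn:death}) and (\ref{eqn:birth}) give
\[
\ell\,\Bigl\|L_k-\frac{s_k}{k(k-1)}\Bigr\|
\leq \|\ell L_k-C_k\|+\Bigl\|C_k-\frac{L_1}{k(k-1)}\Bigr\|
+\frac{\|L_1-s_1\|}{k(k-1)}=O(\sqrt{\ell}\,s_k).
\]
By (\ref{eqn:freeze}), the $L^1$ distances from $N_1(n)/s_1$ to $\rho$
and from $N_k(n)/s_k$ to $\rho/(k(k-1))$ are therefore
$O(\ell^{-1/2})$. Convergence in probability follows by Markov's
inequality. \qed

\medskip

\noindent\textbf{Remark.} Relation (\ref{eqn:death}) is in the spirit
of Little's law for queues~\cite{Little}. For $k=1$, essentially the
same reasoning is offered in \cite{DK} as an intuitive explanation of
the external length. The cut-off $n/\ell^3$ is taken from \cite{BG},
and the expressions in (\ref{eqn:av}) below occur in the drift and
variance calculations there. What differs here is that we apply them
once, to totals over the whole of $[0,\tau]$.
Proposition~\ref{prop:bounds} makes this possible, and the differential
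equations, Gronwall's lemma and the time-change are then no longer
needed.

\section{Proofs} \label{sec:proofs}

We begin with two standard facts, whose proofs are included for
completeness. Let $h(b)=\sum_{i=1}^{b-1}1/i$.

\begin{lemma} \label{lem:rates}
Suppose that $b \geq 2$ blocks are active, and let $2 \leq j \leq b$.
\begin{enumerate}
\item[(i)] Mergers of $j$ blocks occur at rate $b/(j(j-1))$, and the
total merger rate is $b-1$.
\item[(ii)] A given block takes part in a merger of $j$ blocks at rate
$1/(j-1)$, and dies at rate $\rho+h(b)$.
\item[(iii)] Two given blocks die in the same jump at rate $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\binom{b}{j}\lambda_{b,j}=\frac{b}{j(j-1)}$. A uniformly chosen
set of $j$ blocks contains one given block with probability
$\frac{j}{b}$, and two given blocks with probability
$\frac{j(j-1)}{b(b-1)}$. Multiply, and sum over $j$.
\end{proof}

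Write $r=\rho+h(B)$ for the death rate per block. Before time $\tau$
we have $m<B \leq n$, and $\log b \leq h(b) \leq 1+\log b$ shows that
$|r-\ell| \leq 3\log\ell+\rho+1$. So, for large $n$,
\begin{equation} \label{eqn:r}
|r-\ell| \leq \sqrt{\ell} \quad \text{and} \quad B>k
\qquad \text{on } [0,\tau).
\end{equation}

Let $q(x,y)$ be the jump rate from state $x$ to state $y$. Give each
possible jump a weight $f(x,y) \geq 0$, and let $A$ be the total weight
of the jumps made in $[0,\tau]$. Define
\[
a(x)=\sum_{y \neq x} q(x,y)f(x,y), \qquad
v(x)=\sum_{y \neq x} q(x,y)f(x,y)^2.
\]
We call $a$ the \emph{rate} of the count $A$.

\begin{lemma} \label{lem:count}
We have $\E A=\E I(a)$ and $\E[(A-I(a))^2]=\E I(v)$. In particular, if
all the weights are $0$ or $1$, then $\|A-I(a)\| \leq \sqrt{n}$.
\end{lemma}

\begin{proof}
Condition on the past at the moment when the chain enters a state $x$
with $B>m$, and let $q$ be the total jump rate from $x$. The holding
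time $W$ is exponential with parameter $q$ and is independent of the
weight $f$ of the next jump. Conditionally, then,
\begin{gather*}
\E[f-a(x)W]=\frac{a(x)}{q}-\frac{a(x)}{q}=0, \\
\E[(f-a(x)W)^2]=\frac{v(x)}{q}-\frac{2a(x)^2}{q^2}+\frac{2a(x)^2}{q^2}
=\E[v(x)W].
\end{gather*}
Thus $A-I(a)$ is a sum of at most $n$ martingale differences
$f-a(x)W$. These are centred and orthogonal, which gives both
identities. If the weights are $0$ or $1$, then $v=a$ and
$\E I(v)=\E A \leq n$; now use the Cauchy-Schwarz inequality.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:bounds}}

Deaths cannot outnumber births. We apply this observation three times,
computing expectations by Lemma~\ref{lem:count}. By (\ref{eqn:r}),
before $\tau$ every active block dies at rate at least
$r_0=\ell-\sqrt{\ell}$.

\emph{Singletons.} Exactly $n$ are born, so $r_0\,\E I(X_1) \leq n$.

\emph{Non-singletons.} One is born at each merger, that is, at rate
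$B-1 \leq X_1+Y$. So $r_0\,\E I(Y) \leq \E I(X_1)+\E I(Y)$. These
expectations are finite, since $\E\tau \leq n/\rho$, and we obtain
\begin{equation} \label{eqn:first}
\E I(X_1) \leq \frac{n}{r_0}=O(n/\ell), \qquad
\E I(Y) \leq \frac{n}{r_0(r_0-1)}=O(n/\ell^2).
\end{equation}

\emph{Pairs of active non-singletons.} There are $\binom{Y}{2}$ such
pairs, and none at time $0$. A merger creates one block and hence at
most $Y$ new pairs, so pairs are born at rate at most $nY$. A pair dies
as soon as one of its members does, which happens at rate at least
$r_0$. So $r_0\,\E I\bigl(\binom{Y}{2}\bigr) \leq n\,\E I(Y)$ and
\[
\E I(Y^2) \leq \Bigl(\frac{2n}{r_0}+1\Bigr)\E I(Y)=O(n^2/\ell^3).
\]

The proposition follows, because $X_1^2 \leq nX_1$ and $X_k \leq Y$ for
$k \geq 2$. \qed

\subsection*{Proof of Proposition~\ref{prop:balance}}

\emph{Freezes.} Let $F_k$ be the number of blocks of size $k$ which
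freeze in $[0,\tau]$. This count has rate $\rho X_k$ and weights $0$ or
$1$. There are at most $m$ jumps after $\tau$, so
$0 \leq N_k(n)-F_k \leq m$. By Lemma~\ref{lem:count},
\[
\|N_k(n)-\rho L_k\| \leq m+\sqrt{n}=O(s_k/\ell),
\]
which is (\ref{eqn:freeze}).

\emph{Deaths.} Let $D_k$ be the number of blocks of size $k$ which die
in $[0,\tau]$, so that $0 \leq C_k-D_k=X_k(\tau) \leq m$. The weight $f$
of a jump is now the number of blocks of size $k$ which it kills. We
have $f^2=f+f(f-1)$, and $f(f-1)$ counts the ordered pairs of such
blocks which die together. Parts (ii) and (iii) of
Lemma~\ref{lem:rates} therefore give
\begin{equation} \label{eqn:av}
a=rX_k, \qquad v=rX_k+X_k(X_k-1).
\end{equation}
By (\ref{eqn:r}) and Proposition~\ref{prop:bounds},
$\E I(v) \leq 2\ell\,\E L_k+\E I(X_k^2)=O(\ell s_k^2)$. Hence, by
Lemma~\ref{lem:count} and (\ref{eqn:r}) again,
\begin{align*}
\|C_k-\ell L_k\|
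& \leq m+\|D_k-I(rX_k)\|+\|I((r-\ell)X_k)\| \\
& \leq m+\sqrt{\E I(v)}+\sqrt{\ell}\,\E L_k=O(\sqrt{\ell}\,s_k),
\end{align*}
which is (\ref{eqn:death}).

\emph{Births.} Let $k \geq 2$. The count $C_k$ has weights $0$ or $1$;
denote its rate by $c_k$. Call a merger \emph{exceptional} if it
involves at most $k$ blocks, at least one of which is not a singleton.
By Lemma~\ref{lem:rates}(ii), exceptional mergers occur at rate at most
$h(k)Y \leq (k-1)Y$. Any other merger creates a block of size $k$ if
and only if it involves exactly $k$ blocks. Before $\tau$, mergers of
exactly $k$ blocks occur at rate $(X_1+Y)/(k(k-1))$, and so
\[
\Bigl|c_k-\frac{X_1}{k(k-1)}\Bigr| \leq (k-1)Y+\frac{Y}{k(k-1)} \leq kY.
\]
By Lemma~\ref{lem:count} and Proposition~\ref{prop:bounds},
\[
\Bigl\|C_k-\frac{L_1}{k(k-1)}\Bigr\| \leq \sqrt{n}+k\,\E I(Y)=O(s_k),
\]
which is (\ref{eqn:birth}). \qed

\section{Comments}

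\subsection{The spectrum as a whole}

Non-singletons freeze at rate $\rho Y$, so (\ref{eqn:first}) gives
\[
\E \sum_{k \geq 2} N_k(n) \leq m+\rho\,\E I(Y)
\leq (\rho+o(1))\frac{n}{\ell^2}.
\]
It follows that $\frac{\log n}{n}N(n) \to \rho$ in $L^1$, which
recovers the corollary stated in \cite{BG}. The same bound allows us to
sum over $k$ in Theorem~\ref{thm:main}. Put $u_k=\ell^2N_k(n)/n$ and
$p_k=\rho/(k(k-1))$, so that $\sum_{k \geq 2}p_k=\rho$. Then
\[
\E \sum_{k \geq 2}|u_k-p_k|
=\Bigl(\E\sum_{k \geq 2}u_k-\rho\Bigr)
+2\sum_{k \geq 2}\E(p_k-u_k)^+ \to 0.
\]
Indeed, the first term is at most $o(1)$, and the second tends to $0$
by Theorem~\ref{thm:main} and dominated convergence.

\subsection{Scope of the method}

The concentration in Theorem~\ref{thm:main} comes from the contrast
between parts (ii) and (iii) of Lemma~\ref{lem:rates}: one block dies
at rate about $\log n$, whereas two given blocks die together only at
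rate $1$. Since we have worked with totals alone, we have not reproved
the fluid limit of \cite{BG}, which also describes how the spectrum
builds up over time. Nor do we address the question of almost sure
convergence raised there, or claim that the rate $(\log n)^{-1/2}$ is
optimal.

\end{document}
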